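# Two-Loop Integrands at Any Multiplicity in $\mathcal N=4$ super Yang–Mills Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the parity-even two-loop integrand for correlation functions of any number of scalar half-BPS operators in $\mathcal N=4$ super Yang–Mills theory. The charges, polarizations and trace structures are arbitrary, as is the gauge group. The answer is the sum over free Wick contractions, dressed by three explicit vertices that act on two, three and four propagators. The derivation is analytic: a superconformal Ward identity determines the correlators of hypermultiplet scalars, and invariant theory extends them to all six scalars. For twenty-prime operators, this takes the known results from seven points to all multiplicities, and proves a conjecture on which conformal integrals occur. We also show that these correlators have no non-planar corrections through three loops, for any number of points.

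## 1 Introduction

Correlation functions of half-BPS operators connect many parts of $\mathcal N=4$ super Yang–Mills theory (SYM). Their operator product expansions contain unprotected data, their null limits give Wilson loops [1], and they are a main testing ground for integrability [2]. At four points, a hidden permutation symmetry makes high loop orders accessible [3].

Much less is known at higher points. Drukker and Plefka found the one-loop correction for any number $n$ of operators [4]. Bargheer, Fleury and Gonçalves [5] obtained the two-loop integrands of five, six and seven $\mathbf{20'}$ operators, and the five-point integrand at three loops. They fitted an ansatz to numerical data from the twistor Feynman rules of [6]. Later work gave planar two-loop generating functions for all single-trace charges at five and six points [7], and studied planar polygon limits at higher multiplicity [8]. The five-point $\mathbf{20'}$ integrand, including its parity-odd part, has been bootstrapped through three loops [9].

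The twistor rules and their matrix-model form [10] apply at any $n$, but they involve a reference twistor and spurious poles that cancel only in the sum. To our knowledge, no explicit formula for the two-loop integrand at general $n$ and general polarizations was known. The $n$-point expressions proposed in [5] are described there as incomplete guesses.

The main result of this paper is such a formula, equations (4.1)–(4.4). It holds for all $n$, for all scalar half-BPS operators including multi-trace ones, and at finite $N_c$. It is manifestly conformal and has only physical poles.

Our starting point is due to Eden, Schubert and Sokatchev [11]. One inserts the Lagrangian as an $\mathcal N=2$ superfield and uses superconformal symmetry to remove the odd coordinates of the two insertions. This was applied to special five- and six-point correlators in [12], and to unequal charges in [13]. We add two steps. The first recovers general $SO(6)$ polarizations from hypermultiplet data at any multiplicity. The second carries out the Grassmann integrals and reduces the outcome to conformal integrals. As in [5], we keep the parity-even part of the integrand, since the odd part integrates to zero.

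Section 2 sets up notation. Section 3 derives the dressed hypermultiplet propagator and the extension to $SO(6)$. Section 4 contains the result, the rest of its proof, and its consequences. We compare with known correlators in Section 5 and conclude in Section 6. Appendix A contains the Grassmann algebra.

## 2 Integrands and Wick Contractions

**Correlation Functions.** Let $\mathcal O_i$ be any gauge-invariant polynomial in $y_i\cdot\phi(x_i)$, with $y_i\in\mathbb C^6$ null. We write
$$X_{ij}=x_{ij}^2,\qquad d_{ij}=\frac{y_i\cdot y_j}{X_{ij}},$$
and normalize the free propagator to $d_{ij}\delta^{AB}$. The integrand $G^{(\ell)}$ is the Born-level correlator with $\ell$ insertions of the chiral Lagrangian $\mathcal L$, normalized such that
$$\langle\mathcal O_1\cdots\mathcal O_n\rangle=\sum_\ell\frac1{\ell!}\Big(-\frac{g_{\rm YM}^2}{16\pi^4}\Big)^\ell\int d^4x_{n+1}\cdots d^4x_{n+\ell}\;G^{(\ell)}. \tag{2.1}$$
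At two loops we call the insertion points $x_a$ and $x_b$.

**Color Insertions.** A free Wick contraction is a graph $\Gamma$ with one edge per propagator. We write $d^\Gamma$ for the product of its $d_{ij}$. Let $T^A$ be the adjoint generators, with $T^AT^A=N_c$ and $T^AT^BT^A=\frac12N_cT^B$. For groups other than $SU(N_c)$, read $N_c$ as the adjoint Casimir.

For an oriented edge $e=(ij)$, the symbols $[A]_e$ and $[AB]_e$ replace the color delta on that edge by $T^A$ and $T^AT^B$, with the row index at $i$. A product of such symbols denotes the resulting color factor of $\Gamma$. Reversing an edge sends $[A]\to-[A]$ and $[AB]\to[BA]$. We use three conventions:

- Different symbols in a product always sit on distinct edges.
- A sum over $e$ takes each edge with one fixed orientation.
- A sum over $\vec m$ takes each edge with both orientations.

**Gauge Terms.** Suppose each edge $e=(ij)$ carries a word $w_e$ in the generators, possibly empty. Gauge invariance of the operators gives, for any function $\lambda$,
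$$\sum_{e=(ij)}\Big(\lambda(x_i)\,[Aw_e]_e-\lambda(x_j)\,[w_eA]_e\Big)\prod_{e'\ne e}[w_{e'}]_{e'}=0. \tag{2.2}$$
We call such a sum a *gauge term*. It lets us trade a one-letter edge whose coefficient is a difference $\lambda(x_i)-\lambda(x_j)$ for terms with one dressed edge fewer. The same holds with a commutator in place of $A$.

**Building Blocks.** For edges $e=(ij)$ and $h$, and any points $p,q$ including $a$ and $b$, define
$$e_{pq}=X_{pi}X_{jq}-X_{pj}X_{iq},\qquad (eh)_{pq}=X_{pi}\,h_{jq}-X_{pj}\,h_{iq}. \tag{2.3}$$
The polarizations enter through the $6\times6$ matrix $Y_e$:
$$Y_e=\frac{y_iy_j^T-y_jy_i^T}{d_{ij}},\qquad \omega(e,h)=\tfrac12\operatorname{tr}Y_eY_h,\qquad \kappa(e,h)=h_{ij}+\omega(e,h). \tag{2.4}$$
Explicitly,
$$\kappa(12,34)=X_{13}X_{24}\Big(1-\frac{d_{13}d_{24}}{d_{12}d_{34}}\Big)-X_{14}X_{23}\Big(1-\frac{d_{14}d_{23}}{d_{12}d_{34}}\Big).$$
This vanishes when the two edges share a point. We write $\det(p_1\dots p_r;q_1\dots q_r)$ for the determinant of the matrix $X_{p_sq_t}$.

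In this notation, the one-loop result [4] has the parity-even integrand
$$G^{(1)}=\sum_\Gamma d^\Gamma\;\frac12\sum_{e,e'}[A]_e[A]_{e'}\frac{\kappa(e,e')}{X_{1a}X_{2a}X_{3a}X_{4a}},\qquad e=(12),\ e'=(34). \tag{2.5}$$
The method below reproduces (2.5), and this fixes the normalization of $\mathcal L$.

## 3 Supersymmetry

### 3.1 From Four Scalars to Six

Correlators with $y_i\in\mathbb C^4$ do not determine the general ones, because they cannot detect $5\times5$ minors of $y_i\cdot y_j$. We therefore argue with Green functions of elementary fields, where the number of interacting legs is bounded.

Let $\mathcal Z[J]$ generate the Born-level functions $\langle\phi\cdots\phi\,\mathcal L_a\mathcal L_b\rangle$ in Lorenz gauge. Write $\mathcal Z=\mathcal D[J]\,\mathcal Z_0[J]$, with $\mathcal Z_0$ the free generating functional.

Every diagram contains four structure constants. A connected piece with $p$ external scalars, other than a free propagator, contains at least $p/2$ of them. Hence $\mathcal D$ has degree at most eight in $J$. The $SO(6)$ epsilon tensor would require a fermion loop with six Yukawa vertices, so $\mathcal D$ is $O(6)$ invariant.

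In this language, a gauge term is
$$\int d^4x\,\Big[J(x),\frac{\delta}{\delta J(x)}\Big]^A\big(\Lambda^A(x)\,\mathcal Z_0\big). \tag{3.1}$$
In all gauge terms that we use, $\Lambda$ is a polynomial in $J$ of degree at most six.

Suppose that, for $J$ valued in $\mathbb C^4$, we have shown $\mathcal Z=\mathcal D'\mathcal Z_0$ up to such terms. Average this identity over $O(4)$ and divide by $\mathcal Z_0$. It becomes a polynomial identity of degree at most four in scalar products of the sources. The first relation among scalar products of four-dimensional vectors is the $5\times5$ Gram determinant [14]. So the identity holds formally, and therefore also in $\mathbb C^6$.

It thus suffices to compute with four scalars and to average over $O(4)$ at the end.

### 3.2 The Dressed Propagator

We write four-vectors as $2\times2$ matrices, that is, as complex quaternions. A bar denotes conjugation, $\operatorname{Re}$ is half the trace, and $x\cdot y=\operatorname{Re}(x\bar y)$. Four of the scalars form the hypermultiplet field $q$, and the other two are $\varphi,\bar\varphi$.

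The chiral $\mathcal N=2$ generators $Q$ and $\bar S$ act with the odd quaternion parameter $\Theta(x)=\epsilon+x\xi$. Absorbing the coupling into $\bar\varphi$, one has
$$\delta q=\bar\Theta\chi,\qquad \delta\chi=2\Theta\,[\bar\varphi,q],\qquad\delta\bar\varphi=0. \tag{3.2}$$

**Ward Identity.** The Lagrangian is the top component of the chiral superfield $e^{\delta}\frac12\varphi^A\varphi^A$. We use $\theta_a=\Theta(x_a)$ and $\theta_b=\Theta(x_b)$ as coordinates on the eight odd parameters. For a gauge-invariant functional $\mathcal F$ of $q$, at separated points,
$$\langle\mathcal F\,\mathcal L_a\mathcal L_b\rangle=\int d^4\theta_a\,d^4\theta_b\,\big\langle(e^{\delta}\mathcal F)\;\tfrac12\varphi^2(x_a)\,\tfrac12\varphi^2(x_b)\big\rangle . \tag{3.3}$$

For $\mathcal F=\exp\int J\cdot q$, the variation of the gauge-fixing action is BRST exact. It produces terms containing the BRST variation of $\mathcal F$, which have the form (3.1). One structure constant sits in the commutator, and each interacting hypermultiplet line needs another. So $\Lambda$ has degree at most six, as required.

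**Background Field.** The right side of (3.3) is needed at fourth order in the coupling. Each of the four fields $\varphi$ must then end on a first-order vertex that contains $\bar\varphi$ but no $\varphi$. The only such vertices are $\delta\chi$ and the Yukawa coupling of one chirality. Chirality excludes closed fermion loops, and allows exactly one Yukawa vertex on a $\chi\chi$ line.

Thus (3.3) is a sum of Wick contractions in the background
$$\Phi(x)=\frac{\alpha}{(x-x_a)^2}+\frac{\beta}{(x-x_b)^2},\qquad\alpha=\alpha^AT^A,\quad\beta=\beta^AT^A .$$
We keep the term quadratic in both $\alpha$ and $\beta$, and replace $\alpha^A\alpha^B$ and $\beta^A\beta^B$ by $\delta^{AB}$.

Suppressing flavor, the propagators are $\langle q_1\bar q_2\rangle=1/X_{12}$ and $\langle\chi_1\bar\chi_2\rangle=-2S_{12}/X_{12}$, where
$$S_{12}=\alpha\,\frac{x_{1a}\bar x_{2a}}{X_{1a}X_{2a}}+\beta\,\frac{x_{1b}\bar x_{2b}}{X_{1b}X_{2b}} .$$
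This form is the star-triangle integral. The factor $-2$ follows from the Ward identity for $\Theta=(x-x_a)\xi$, which leaves $\varphi(x_a)$ invariant.

With $M=\bar\Theta\Theta$, equation (3.2) exponentiates to
$$e^\delta q=(1+\Phi M+\tfrac16\Phi^2M^2)\,q+(1+\tfrac13\Phi M)\,\bar\Theta\chi .$$
Each edge $(12)$ is therefore multiplied by $\operatorname{Re}(U_{12}\pi_{12})$, where $\pi_{12}=\bar y_2y_1/(y_1\cdot y_2)$ and
$$\begin{aligned}U_{12}={}&(1+\Phi_1M_1+\tfrac16\Phi_1^2M_1^2)(1+\Phi_2M_2+\tfrac16\Phi_2^2M_2^2)\\&-2\,(1+\tfrac13\Phi_1M_1)\,\bar\Theta_1S_{12}\Theta_2\,(1+\tfrac13\Phi_2M_2).\end{aligned} \tag{3.4}$$

**Poles.** Factor the null matrix $y_i$ into a flavor spinor and a row $u_i=(1,t_i)$. Set $\bar u_i=(-t_i,1)^T$, $v=(0,1)$, $\bar v=(-1,0)^T$ and $\mu=uM\bar v$. Inserting $1=\bar uv-\bar vu$, one finds
$$u\,e^\delta q=e^{-\Phi\mu}\big[(u+\Phi\,(uM\bar u)\,v)\,q+u\bar\Theta\chi\big].$$
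With $t_{12}=t_1-t_2$, it follows that
$$\operatorname{Re}(U_{12}\pi_{12})=e^{-\Phi_1\mu_1}\Big[1+\frac{\alpha(\rho_1-\rho_2)^2+\beta(\sigma_1-\sigma_2)^2}{t_{12}}\Big]e^{\Phi_2\mu_2}, \tag{3.5}$$
where $\rho_i=x_{ia}^{-1}\Theta_i\bar u_i$ and $\sigma_i=x_{ib}^{-1}\Theta_i\bar u_i$. The terms in the bracket are the T-blocks of [11,13].

The exponentials cancel at each operator. They depend on the polarizations, so the bracket alone cannot be used in Section 3.1. It does exhibit the poles. With $\zeta=x_{ba}^{-1}(\theta_b-\theta_a)\bar v$, we have
$$\rho_1-\rho_2=x_{1a}^{-1}\theta_a\bar u_1-x_{2a}^{-1}\theta_a\bar u_2+t_{12}\,\zeta ,$$
and likewise for $\sigma$, with the same $\zeta$. Each of $x_{ia}^{-1}\theta_a\bar u_i$, $x_{ib}^{-1}\theta_b\bar u_i$ and $\zeta$ is an odd two-component spinor. It occurs at most quadratically, and its square has a simple pole. We conclude:

> **(P)** Each dressed Wick contraction separately has at most simple poles in $X_{ia}$, $X_{ib}$ and $X_{ab}$.

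Equation (3.5) also shows that, if $\alpha$ or $\beta$ vanishes, the edge factor is the exponential of its linear term.

### 3.3 Conformal Frame

Since (3.4) is conformally covariant, we may set $x_a=0$ and $x_b=\infty$. Then $X_{ia}=r_i\equiv x_i^2$ and $X_{ib}=X_{ab}=1$.

Consider a monomial $\prod X_{ij}\prod r_i^{p_i}$. Its *degree* $k$ is the number of factors $X_{ij}$ between external points, and scale invariance gives $\sum p_i=-k$. If $v_i$ of those factors touch the point $i$, the monomial stands for
$$X_{ab}^{k-4}\prod X_{ij}\prod_iX_{ia}^{p_i}X_{ib}^{-p_i-v_i}. \tag{3.6}$$
We call it *singular* if it has a multiple pole. All monomials with $k\le2$ are singular.

**Expansion.** Define the traceless bilinears
$$E=\bar\epsilon\epsilon,\qquad H=\epsilon\bar\epsilon,\qquad\tilde E=\bar\xi\xi,\qquad\tilde H=\xi\bar\xi ,$$
as well as $F_{12}=x_1\bar x_2-x_2\bar x_1$ and $\tilde F_{12}=\bar x_1x_2-\bar x_2x_1$. After a polarization-independent gauge transformation (Appendix A), the coefficients of the words $\alpha$, $\beta$ and $\alpha\beta$ in $U_{12}$ are
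$$U^\alpha=\frac{X_{12}E+\operatorname{Re}(HF_{12})}{r_1r_2},\qquad U^\beta=X_{12}\tilde E+\operatorname{Re}(\tilde H\tilde F_{12}), \tag{3.7}$$
$$U^{\alpha\beta}=X_{12}\Big[\frac{E^2+4E\bar\epsilon x_2\xi}{3r_1r_2}+\frac{3E\tilde E+4\bar\epsilon x_1\xi\tilde E}{3r_1}+\frac{\tilde E^2}3\Big]+\frac{c_{11}-2c_{12}}{r_1}+\frac{c_{22}}{r_2}. \tag{3.8}$$
Here $c_{ij}=\operatorname{Re}(\bar x_iHx_j\tilde H)$. The word $\beta\alpha$ is the word $\alpha\beta$ on the reversed edge.

**Grassmann Integrals.** In quaternion components we use
$$\int E_kE_l=-\delta_{kl},\qquad\int H_kH_l=\delta_{kl},\qquad E_kH_l=0,$$
and the same for $\xi$.

The polarizations appear through $\hat Y_e=X_{ij}(\pi_e-1)$. Right multiplication by $\hat Y_e$ acts on $\mathbb C^4$ as twice one chiral half of $Y_e$. Averaging over $O(4)$ therefore gives
$$\operatorname{Re}(\hat Y_e\hat Y_h)\to\omega(e,h),\qquad\operatorname{Re}(\hat Y_e\hat Y_h\hat Y_m)\to\operatorname{tr}Y_eY_mY_h. \tag{3.9}$$
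Until we take this average, $\omega$ and the triple trace denote the chiral expressions on the left. They have degree two and three.

Set $P_{ij}=-2x_i\cdot x_j=X_{ij}-r_i-r_j$. A prime means that $X$ is replaced by $P$ in (2.3). There are four kinds of terms.

*(i) No edge carries both letters.* These terms form the product, on distinct edges, of
$$\tfrac12\sum_{e,e'}[A]_e[A]_{e'}K_a(e,e')+\tfrac12\sum_e[AA]_eK_a(e,e)$$
and its analog for $b$. With $\varepsilon=4\det(x_1,x_2,x_3,x_4)$, the kernels are
$$K_a(12,34)=\frac{\kappa'+\varepsilon}{r_1r_2r_3r_4},\qquad K_b(12,34)=\kappa'-\varepsilon . \tag{3.10}$$

*(ii) The chain $[A]_e[AB]_m[B]_h$.* Take $m=(12)$, $e=(34)$ and $h=(56)$. Only the part of (3.8) quadratic in both $\epsilon$ and $\xi$ contributes. The parity-even kernel $W$ is
$$r_3r_4W=\frac{X_{12}\,\omega(e,h)+\operatorname{tr}Y_eY_mY_h+\hat c_{11}-2\hat c_{12}}{r_1}+\frac{\hat c_{22}}{r_2}. \tag{3.11}$$
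Here $\hat c_{ij}$ is the parity-even part of $\operatorname{Re}(\bar x_iF_{34}x_j\tilde F_{56})$, namely
$$\hat c_{ij}=\tfrac12\big[(eh)'_{ij}+(eh)'_{ji}+P_{ij}\,e'_{56}\big].$$

*(iii) Two mixed edges $[AB]_m[AB]_{m'}$.* Take $m=(12)$ and $m'=(34)$. Only the terms of (3.8) that are odd in $\epsilon$ reach degree three. By (A.2), the kernel summed over $\vec m,\vec m'$ is
$$\frac{2X_{23}\,\big(X_{12}X_{34}-\omega(m,m')\big)}{r_1r_2r_3}+(\text{degree}\le2). \tag{3.12}$$

*(iv) An edge with three or four letters.* These terms contain only singular monomials, so we will not need their values. To see this, suppose the edge $(12)$ carries both letters $\alpha$. Since $U^\beta$ is polynomial, the only poles in the $X_{ia}$ are at $i=1,2$, and their orders add up to at least $k$. For $k\ge3$, one of them is multiple. If the edge carries both letters $\beta$, the same holds for the $X_{ib}$. At most eight vectors $x_i$ are involved, so $k\le4$.

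## 4 Results

### 4.1 Two-Loop Result

The parity-even two-loop integrand of $\langle\mathcal O_1\cdots\mathcal O_n\rangle$ is
$$\boxed{\begin{aligned}G^{(2)}=\sum_\Gamma d^\Gamma\Big[\;&\frac14\sum_{e,e',h,h'}[A]_e[A]_{e'}[B]_h[B]_{h'}\,V_4\\&+\sum_{e,\vec m,h}[A]_e[AB]_m[B]_h\,V_3+\sum_{\vec m,\vec m'}[AB]_m[AB]_{m'}\,V_2\Big].\end{aligned}} \tag{4.1}$$
In the three vertices, numerals label endpoints of edges. Different numerals may denote the same operator.

For $e=(12)$, $e'=(34)$, $h=(56)$ and $h'=(78)$,
$$V_4=\frac{\kappa(e,e')\,\kappa(h,h')-\det(1234a;5678b)/X_{ab}}{X_{1a}X_{2a}X_{3a}X_{4a}\;X_{5b}X_{6b}X_{7b}X_{8b}} . \tag{4.2}$$

For $m=(12)$, $e=(34)$ and $h=(56)$,
$$\begin{aligned}V_3&=\frac1{X_{3a}X_{4a}X_{ab}X_{5b}X_{6b}}\Big[\frac{\nu}{X_{1a}X_{2b}}+\frac{(eh)_{22}}{X_{2a}X_{2b}}+\frac{e_{1b}\,\kappa(m,h)}{X_{1a}X_{1b}X_{2b}}+\frac{\kappa(e,m)\,h_{a2}}{X_{1a}X_{2a}X_{2b}}\Big],\\ \nu&=X_{12}\,\omega(e,h)+\operatorname{tr}Y_eY_mY_h-(eh)_{12}.\end{aligned} \tag{4.3}$$

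For $m=(12)$ and $m'=(34)$,
$$V_2=\frac{X_{23}\big[X_{12}X_{34}-X_{13}X_{24}+X_{14}X_{23}-2\omega(m,m')\big]}{X_{1a}X_{2a}X_{3a}\,X_{ab}\,X_{2b}X_{3b}X_{4b}} . \tag{4.4}$$

The poles remain simple when endpoints coincide, both before and after the average (3.9):

- $V_4$ vanishes if $e,e'$ or $h,h'$ share a point.
- In $V_3$, $(eh)_{22}$ vanishes if the point $2$ lies on $e$ or $h$, and each $\kappa$ vanishes on adjacent edges.
- If $3=1$, then $\nu=X_{14}\kappa(m,h)$ and $e_{1b}=-X_{14}X_{1b}$, so the first and third terms of $V_3$ cancel. If $6=2$, the first and fourth terms cancel in the same way.
- $V_2$ vanishes if $1=3$, $2=3$ or $2=4$.

### 4.2 Reduction

We now derive (4.1) from the terms (i)–(iv), using (2.2) to remove dressed edges.

**Four Edges.** Substituting $P_{ij}=X_{ij}-r_i-r_j$ gives
$$K_b=\kappa-\varepsilon+\lambda_b(1;34)-\lambda_b(2;34)+\lambda_b(3;12)-\lambda_b(4;12).$$
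The kernel $K_a$ has the same form, with leading term $(\kappa+\varepsilon)/(r_1r_2r_3r_4)$ and $\lambda_a$ in place of $\lambda_b$. The two functions are
$$\lambda_b(i;h)=h_{ai}-\tfrac12r_ih_{ab},\qquad\lambda_a(i;e)=\frac{\frac12e_{ab}-e_{ib}}{r_ir_3r_4}\quad\text{for }e=(34).$$

We remove these differences, first for $a$ and then for $b$. This replaces $\kappa'$ by $\kappa$ in (i). It also cancels the $[AA]$ and $[BB]$ terms, because $\kappa(e,e)=0$. It produces a two-edge term of degree at most two, and adds to $W$
$$-\lambda_a(1;e)\,\kappa'(m,h)+\frac{\kappa(e,m)}{r_1r_2r_3r_4}\,\lambda_b(2;h). \tag{4.5}$$

The product of the two factors $\varepsilon$ is parity-even. For $i=1,\dots,4$ and $j=5,\dots,8$, it equals
$$\det P_{ij}=\det(1234a;5678b)-\sum_{i=1}^4r_iD_i ,$$
where $D_i$ is $\det P$ with row $i$ replaced by ones. After division by $r_1r_2r_3r_4$, the terms $D_1,D_2$ form a difference on $e$, and $D_3,D_4$ form one on $e'$.

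Removing them leaves $V_4$ and adds $-D/(r_1r_3r_4)$ to $W$. Here $D$ is the determinant with rows $P_{1j},\,1,\,P_{3j},\,P_{4j}$ and columns $j=1,2,5,6$.

**Three Edges.** A Laplace expansion of $D$ in its last two rows gives
$$\begin{aligned}\hat c_{11}-2\hat c_{12}-D&=-(eh)'_{12}+r_1e'_{56}+\lambda(5)-\lambda(6),\\ \lambda(j)&=P_{12}\,e'_{1j}-P_{1j}\,e'_{12}-P_{11}\,e'_{2j}.\end{aligned} \tag{4.6}$$
Since $\hat c_{22}=(eh)'_{22}-r_2e'_{56}$, the terms $e'_{56}$ cancel in $W$.

Next we remove the primes. Note that
$$\frac{e_{pa}}{r_3r_4}=\frac{X_{p3}}{r_3}-\frac{X_{p4}}{r_4},\qquad h_{pb}=X_{p5}-X_{p6}.$$
Every term in which $e$ is contracted with $a$, or $h$ with $b$, is therefore a difference, and it has degree at most two. Up to such terms,
$$\begin{aligned}(eh)'_{ij}&\to(eh)_{ij}-(eh)_{ia}-e_{ib}h_{aj}-r_i\big[(eh)_{bj}-(eh)_{ba}\big],\\ h'_{12}&\to h_{12}+h_{a1}-h_{a2}.\end{aligned}$$

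Collecting (3.11), (4.5) and (4.6), we obtain
$$W\to V_3+\frac{\lambda(5)-\lambda(6)}{r_1r_3r_4}+\frac{\tilde\lambda(1)-\tilde\lambda(2)}{r_3r_4},\qquad\tilde\lambda(i)=\frac{(eh)_{ia}+e_{ib}h_{ai}}{r_i}.$$
Summed over both orientations of $m$, the last term is a difference multiplying the commutator $[AB]_m-[BA]_m$. It has degree two.

**Two Edges.** All the differences just listed reduce to two-edge terms by (2.2). Only $\lambda$ has degree three, with leading part $X_{12}e_{1j}-X_{1j}e_{12}$. This part vanishes at $j=1,2$, and equals $-X_{14}(X_{12}X_{34}+e_{12})$ at $j=4$. It contributes
$$-\sum_{\vec m,\vec e}[AB]_m[AB]_e\,\frac{X_{14}\,(X_{12}X_{34}+e_{12})}{r_1r_3r_4}.$$
Exchanging the two edges and adding (3.12) gives $V_2$.

**Remainder.** We have shown that the parity-even part of (3.3) equals (4.1), up to gauge terms and a remainder $R$. For each $\Gamma$, the remainder is a sum of singular monomials of degree at most four, each with at most one factor $\omega$. By (P) and Section 4.1, it has only simple poles. We claim that this forces it to vanish.

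First, the coefficient of its highest multiple pole in $X_{ab}$ has degree at most two, and must vanish at $X_{ab}=0$. On that locus, at fixed $X_{ia}$ and $X_{ib}$, the $X_{ij}$ can be chosen as rescaled squared distances between arbitrary points of a plane. These obey no relation of degree below three. Hence no monomial with $k\le2$ survives.

Second, at fixed $r_i$ the $X_{ij}$ obey no relation of degree below five. So the coefficient of any multiple pole in $X_{ia}$ vanishes identically. Inversion gives the same for $X_{ib}$. Thus $R=0$ for every $\Gamma$ and all $t_i$.

This vanishing survives the extension to $SO(6)$. Indeed, the chiral $\omega$ is
$$\omega(12,34)=X_{12}X_{34}\Big(\frac{2\,t_{14}t_{32}}{t_{12}t_{34}}-1\Big).$$
For disjoint pairs of points, no other structure has a residue at $t_{12}=t_{34}=0$. Its total coefficient in $R$ is therefore zero. For pairs that share a point, $\omega=\pm X_{12}X_{34}$ both before and after averaging.

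**Averaging.** It remains to average (4.1) over $O(4)$. Equation (3.9) covers every term except the product of two factors $\omega$ in $V_4$.

In the generating functional, that term factorizes. The $O(4)$-odd part of each factor is proportional to $\epsilon^{IJKL}\operatorname{tr}[\psi_I,\psi_J][\psi_K,\psi_L]$, with $\psi=\sum_iJ_i/X_{ia}$ or $\psi=\sum_iJ_i/X_{ib}$. This vanishes by the Jacobi identity, so (3.9) applies to each factor. By Section 3.1, equation (4.1) then holds for general polarizations. This completes the derivation.

### 4.3 Two-Loop Integrals

Expanding the determinant in (4.2) along the row $a$ and the column $b$ gives products of one-loop boxes, and the double pentagons
$$\int\frac{d^4x_a\,d^4x_b\;X_{ib}X_{ja}}{X_{1a}X_{2a}X_{3a}X_{4a}\,X_{ab}\,X_{5b}X_{6b}X_{7b}X_{8b}},\qquad i\le4<j. \tag{4.7}$$
The coefficient of each double pentagon is a $3\times3$ Gram minor. The vertex $V_3$ consists of double boxes and pentaboxes, and $V_2$ is a two-loop ladder.

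Identifying points in these integrals yields only integrals listed in Figure 1 of [5]. It was conjectured there that this list, together with the eight-point integral (4.7), suffices for all $\mathbf{20'}$ correlators. Equation (4.1) proves the conjecture, and extends it to all charges and to finite $N_c$.

### 4.4 Correlators of $\mathbf{20'}$ Operators

For $\mathcal O_i=\frac12(y_i\cdot\phi^A)^2$, each $\Gamma$ is a union of cycles. The connected integrand is $N_c^2(N_c^2-1)$ times a sum of propagator structures. Their coefficients are the functions $f^{(2)}_{n_1\dots n_s}$ of [5], labeled by the cycle lengths.

Orient each cycle. In these units, the non-zero color factors of the connected part are:

- $1$, for one cycle with letters in the cyclic order $AABB$;
- $\frac12$, for one cycle with the order $ABAB$;
- $1$, for two cycles that each carry $A$ and $B$.

Each cycle of length two gives an additional factor $\frac12$. With these numbers, (4.1) gives every component function for every $n$.

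A factor $\omega$ reconnects two edges, so it adds at most one cycle. The triple trace adds at most two. A graph with two cycles can gain one only through $X_{12}\,\omega(e,h)$, and then gains exactly one. Hence
$$f^{(2)}_{n_1\dots n_s}=0\qquad\text{for }s\ge4. \tag{4.8}$$

The components with three cycles $C_1,C_2,C_3$ are also simple. For $e=(ij)$, set $X_e=X_{ij}$ and $I^a_e=X_{ij}/(X_{ia}X_{ja})$, and define $I^b_e$ likewise. Let $s_2$ count the cycles of length two, each of which has two edges. Then
$$f^{(2)}_{n_1n_2n_3}=2^{2-s_2}\sum_{S_3}\ \sum_{e\in C_1}\sum_{h\in C_3}I^a_eI^b_h\Big[\sum_{e'\ne h'\in C_2}I^a_{e'}I^b_{h'}+\sum_{\vec m=(ij)\in C_2}\frac{X_m}{X_{ia}X_{ab}X_{jb}}\Big], \tag{4.9}$$
where $S_3$ permutes the cycles.

To see this, note that the first term comes from $\omega\,\omega$ on a single cycle with the order $AABB$. The second comes from the triple trace with the same order. Each monomial arises from four graphs. The only other candidates are double boxes in which all three edges run from the $a$ side to the $b$ side. These receive $6\times(-\frac12)$ from the triple trace and $3\times1$ from $X_{12}\,\omega(e,h)$, and so cancel.

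### 4.5 Planarity

It was left open in [5] whether $\mathbf{20'}$ correlators are free of non-planar corrections at three loops for all $n$. Standard color algebra [15] settles this.

Each $\mathbf{20'}$ operator contracts two adjoint indices with a delta. The color factor of a connected $\ell$-loop diagram is therefore a connected trivalent graph with $2\ell$ vertices, whatever the value of $n$.

For $\ell\le3$, such a graph either contains a cycle of length at most three or is the complete bipartite graph $K_{3,3}$. Cycles of length one vanish. Cycles of length two and three can be removed at the cost of factors $N_c$ and $N_c/2$. The graph $K_{3,3}$ vanishes, because exchanging two vertices on one side reverses the orientation of the three on the other.

By induction, the connected $\ell$-loop correction is exactly proportional to $N_c^\ell(N_c^2-1)$, for $\ell\le3$ and all $n$.

## 5 Comparison with Known Correlators

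No two-loop data entered the derivation, so the following are independent checks. All concern $\mathbf{20'}$ operators and were done by hand.

**Three Points.** On the triangle, $V_3$ and $V_2$ each give six terms with the same denominator and numerator $2X_{12}X_{23}X_{31}$. Their color factors are $-\frac12$ and $+\frac12$. The integrand vanishes, as it must.

**Four Points.** Let $z_2=X_{12}X_{34}$, $z_3=X_{13}X_{24}$ and $z_4=X_{14}X_{23}$. Write the coefficient of $d_{12}^2d_{34}^2$ over the denominator $X_{ab}\prod_iX_{ia}X_{ib}$. The known numerator is $2z_2$ times the sum over the fifteen pairings of the six points [3]. From (4.1) we find:

- The coefficient of $X_{ab}$ is $(z_3-z_4)^2-\det(1234;1234)+3z_2^2=2z_2(z_2+z_3+z_4)$.
- The coefficient of $X_{1b}X_{2a}$ is $4z_2X_{34}$ from $V_3$ and $-2z_2X_{34}$ from $V_2$, after the graph $d_{12}^2d_{34}^2$ itself has given zero.
- The coefficient of $X_{1b}X_{4a}$ is $2z_2X_{23}$.
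- The term $X_{1a}X_{1b}$ cancels between $V_4$ and $V_3$.

By symmetry these are all the terms, and they agree with [3].

**Six and Seven Points.** We symmetrize the integrands of [5] in $a$ and $b$, and carry out their group averages. Equation (4.9) reproduces $f^{(2)}_{222}$ and $f^{(2)}_{223}$ completely.

In the cyclic component $f^{(2)}_7$, equation (4.1) gives, among others, the terms
$$-\frac{\det(134;167)\;X_{2b}X_{5a}}{X_{1a}X_{2a}X_{3a}X_{4a}X_{ab}X_{1b}X_{5b}X_{6b}X_{7b}},\qquad\frac{\big[\det(234;567)+\det(723;456)\big]X_{1b}}{X_{1a}X_{2a}X_{3a}X_{ab}X_{4b}X_{5b}X_{6b}X_{7b}},$$
$$\frac{X_{14}\,\big(3X_{12}X_{45}+X_{14}X_{25}-X_{15}X_{24}\big)}{X_{1a}X_{2a}X_{4a}X_{ab}X_{1b}X_{4b}X_{5b}} .$$
These agree with the coefficients of $\Delta_{1,234,567}$, $\Pi_{123,4567}$ and $F_2^{1245}$ in [5].

In $f_6^{(2)}$, the coefficient of $1/(X_{1a}X_{2a}X_{3a}X_{ab}X_{4b}X_{5b}X_{6b})$ is
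$$\begin{aligned}&\det(234;561)+\det(612;345)-2X_{13}X_{25}X_{46}\\&\quad+X_{13}(X_{24}X_{56}+X_{26}X_{45})+X_{46}(X_{12}X_{35}+X_{15}X_{23}).\end{aligned}$$
This agrees with the coefficient of $B_{123,456}$ in [5]. We have not compared every term of the longer component functions.

## 6 Discussion

We have determined the parity-even two-loop integrand of all scalar half-BPS correlators in terms of three vertices. The dependence on the operators and on the gauge group sits entirely in the color factors of free Wick contractions. The formula therefore covers non-planar corrections, multi-trace operators and determinants without further dynamical input.

Several things remain to be done. We have not reduced the parity-odd part, which is known at five points [9]. It would be useful to sum (4.1) over planar graphs and compare with the generating functions and polygons of [7,8], which we have not attempted. For integrated correlators, the remaining task is to evaluate the integrals of Section 4.3; see [16,17] for five points.

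At three loops, we have established only the planarity statement of Section 4.5. The Ward identity removes the odd coordinates of just two insertions, and the $SO(6)$ epsilon tensor is no longer excluded. Both steps of Section 3 would need to be extended.

## A Expansion of the Dressed Propagator

In the frame of Section 3.3, set $s=\epsilon\cdot(x\xi)$, and transform $U_{12}\to\Omega_1U_{12}\Omega_2^{-1}$ with
$$\Omega=\exp\big[2s(\alpha/r-\beta)\big].$$
Both $U$ and $\Omega$ are invariant under the inversion $x\to x^{-1}$, $\epsilon\leftrightarrow\xi$, $\alpha\leftrightarrow\beta$.

**First Order.** The coefficient of $\beta$ in (3.4) is
$$M_1+M_2-2\bar\Theta_1\Theta_2=U^\beta+2(s_1-s_2).$$
The transformation removes the last term, and inversion gives $U^\alpha$.

**Second Order.** The coefficient of $\alpha\beta$ is the sum of four terms:
$$\begin{aligned}T_1&=\frac{(M_1+2s_1)(M_2+2s_2)}{r_1},&T_2&=\sum_{i=1,2}\frac{\frac16M_i^2+2s_iM_i-2s_i^2}{r_i},\\T_3&=-\frac2{r_1}\big(\tfrac13M_1+2s_1\big)\bar\Theta_1\Theta_2,&T_4&=-\frac{2}{r_1r_2}\bar\Theta_1x_1\bar x_2\Theta_2\big(\tfrac13M_2+2s_2\big).\end{aligned}$$
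We simplify them with the Fierz identities, valid for any even quaternion $p$,
$$\begin{gathered}\bar\epsilon p\epsilon=\operatorname{Re}(p)E-\operatorname{Re}(pH),\qquad\bar\epsilon p\bar\epsilon=-\tfrac12(E\bar p+\bar pH),\\ \bar\epsilon pH=\tfrac13E\bar\epsilon\,(p+2\bar p).\end{gathered} \tag{A.1}$$
Abbreviate
$$Q_i=E\bar\epsilon x_i\xi,\qquad z=2(x_1\cdot x_2)E\tilde E,\qquad L=\tilde E\operatorname{Re}(HF_{12}),\qquad\tilde L=E\operatorname{Re}(\tilde H\tilde F_{12}).$$
The four terms then have the following components.

| | $\epsilon^4$ | $\epsilon^3\xi$ | $\epsilon^2\xi^2$ |
|---|---|---|---|
| $T_1$ | $\frac{E^2}{r_1}$ | $\frac{6Q_2+2Q_1+4\bar Q_1}{3r_1}$ | $\tilde EE+\frac{r_2E\tilde E+z-L-\tilde L-2c_{12}}{r_1}$ |
| $T_2$ | $\frac{E^2}{6r_1}+\frac{E^2}{6r_2}$ | $\frac{2Q_1}{3r_1}+\frac{2Q_2}{3r_2}$ | $[E,\tilde E]-\frac{c_{11}}{r_1}-\frac{c_{22}}{r_2}$ |
| $T_3$ | $-\frac{2E^2}{3r_1}$ | $-\frac{2Q_2+4Q_1+2\bar Q_1}{3r_1}$ | $\frac{-z+\tilde L+2c_{11}}{r_1}$ |
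| $T_4$ | $-\frac{2(x_1\cdot x_2)E^2}{3r_1r_2}$ | $-\frac{8(x_1\cdot x_2)Q_2}{3r_1r_2}+\frac{2Q_1}{3r_1}-\frac{2\bar Q_2}{3r_2}$ | $\frac{-z+L}{r_1}+\frac{2c_{22}}{r_2}$ |

The columns sum to the corresponding terms of (3.8), plus $\gamma(x_1)-\gamma(x_2)$ with
$$\gamma=\frac1r\Big(\tfrac16E^2+\tfrac43\operatorname{Re}Q\Big).$$
The components $\epsilon\xi^3$ and $\xi^4$ follow by inversion and reversal of the edge. A further gauge transformation by $1-[\alpha,\beta]\gamma$, together with its image under inversion, removes the differences. This gives (3.8).

**Two Mixed Edges.** Our normalization implies $\int(E\bar\epsilon)_\mu\,\bar\epsilon_\nu=\frac34\delta_{\mu\nu}$ and $\int\xi_\mu(\xi\tilde E)_\nu=\frac34\delta_{\mu\nu}$. Therefore
$$\int\operatorname{Re}(E\bar\epsilon x_2\xi\,\pi)\,\operatorname{Re}(\bar\epsilon x_3\xi\tilde E\,\pi')=-\tfrac94\,(x_2\cdot x_3)\operatorname{Re}(\pi\bar\pi'). \tag{A.2}$$
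Using $X_{12}X_{34}\operatorname{Re}(\pi\bar\pi')=X_{12}X_{34}-\omega$ gives (3.12).

## References

[1] L. F. Alday, B. Eden, G. P. Korchemsky, J. Maldacena and E. Sokatchev, *From correlation functions to Wilson loops*, arXiv:1007.3243.

[2] T. Fleury and S. Komatsu, *Hexagonalization of Correlation Functions*, arXiv:1611.05577.

[3] B. Eden, P. Heslop, G. P. Korchemsky and E. Sokatchev, *Hidden symmetry of four-point correlation functions and amplitudes in N=4 SYM*, arXiv:1108.3557.

[4] N. Drukker and J. Plefka, *The structure of n-point functions of chiral primary operators in N=4 super Yang-Mills at one-loop*, arXiv:0812.3341.

[5] T. Bargheer, T. Fleury and V. Gonçalves, *Higher-Point Integrands in N=4 super Yang-Mills Theory*, SciPost Phys. 15 (2023) 059, arXiv:2212.03773.

[6] D. Chicherin, R. Doobary, B. Eden, P. Heslop, G. P. Korchemsky, L. Mason and E. Sokatchev, *Correlation functions of the chiral stress-tensor multiplet in N=4 SYM*, arXiv:1412.8718.

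[7] T. Bargheer, A. Bekov, C. Bercini and F. Coronado, *Higher-Point Correlators in N=4 SYM: Generating Functions*, JHEP 02 (2026) 161, arXiv:2509.14332.

[8] T. Bargheer, A. Bekov, C. Bercini and F. Coronado, *Higher-Point Correlators in N=4 SYM: Ten-Dimensional Null Polygons*, JHEP 06 (2026) 176, arXiv:2512.19780.

[9] T. Bargheer, G. Dian, P. Heslop and T. Siebrecht, *Higher-Point Superinvariants and Correlator Bootstrap*, arXiv:2612.17527.

[10] S. Caron-Huot, F. Coronado and B. Mühlmann, *Determinants in self-dual N=4 SYM and twistor space*, arXiv:2304.12341.

[11] B. Eden, C. Schubert and E. Sokatchev, *Three-loop four-point correlator in N=4 SYM*, hep-th/0003096.

[12] B. Eden, G. P. Korchemsky and E. Sokatchev, *From correlation functions to scattering amplitudes*, arXiv:1007.3246.

[13] D. Chicherin and E. Sokatchev, *A note on four-point correlators of half-BPS operators in N=4 SYM*, arXiv:1408.3527.

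[14] H. Weyl, *The Classical Groups*, Princeton University Press (1939).

[15] P. Cvitanović, *Group Theory: Birdtracks, Lie's, and Exceptional Groups*, Princeton University Press (2008).

[16] C. Bercini, B. Fernandes and V. Gonçalves, *Two-loop five-point integrals: light, heavy and large-spin correlators*, arXiv:2401.06099.

[17] C.-K. Kuo and Q. Yang, *Notes on off-shell conformal integrals and correlation functions at five points*, arXiv:2512.21947.
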